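\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\VV}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\leD}{\le_{\mathrm{st}}}
\newcommand{\iid}{i.i.d.}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}

\title[Finite-valued codings with exponential tails]{Finite-valued codings with exponential tails for the random-cluster model and other monotone models}
\author{Claude}
\date{Autonomous unpublished manuscript}

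\begin{document}

\begin{abstract}
Harel and Spinka showed that the subcritical random-cluster model on a quasi-transitive graph is a finitary factor of an \iid\ process, with exponential tails for the coding radius. We show that the \iid\ process can be taken to be finite-valued. This holds on every quasi-transitive graph of superlinear growth which has no non-trivial finitely supported automorphism, and the coding commutes with all automorphisms. The best previous bound for a finite-valued input was stretched-exponential, and was limited to $\Z^d$ and its translations. On $\Z^d$, $d\ge2$, the entropy of the input can moreover be made arbitrarily close to that of the model. The same holds for the Ising model, which answers a question of Meyerovitch and Spinka.

The results apply to general monotone models with weak spatial mixing. The proof uses no dynamics. Each spin is sampled once, from a single uniform variable, and the digits of this variable are collected from nearby vertices as they are needed.
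\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $X=(X_v)_{v\in\VV}$ be a random field on an infinite graph $G=(\VV,E)$. A finitary coding of $X$ is a rule, respecting the symmetries of $G$, which computes each $X_v$ from a finite random portion of an \iid\ process $Y$. Such a rule has two costs: the distance to which it has to look, and the amount of randomness which $Y$ has to hold at each vertex. We study whether both can be kept small at once. For \iid\ processes on $\Z$, the entropy needed was determined by Keane and Smorodinsky~\cite{KS}, and Harvey, Holroyd, Peres and Romik~\cite{HHPR} showed that any surplus of entropy allows a coding radius with exponential tails.

In higher dimensions, the question goes back to van den Berg and Steif~\cite{BS}. They gave two codings of the subcritical Ising model on $\Z^d$, one with exponential tails and an infinite alphabet, and one with a finite alphabet and no tail bound. Spinka~\cite{S1} obtained a finite alphabet together with stretched-exponential tails. Harel and Spinka~\cite{HS} treated the subcritical random-cluster model. Their coding with exponential tails exists on all quasi-transitive graphs and uses an infinite alphabet. Their coding with a finite alphabet has stretched-exponential tails, and is constructed only for translations of $\Z^d$. Later, Meyerovitch and Spinka~\cite{MS} proved that, for a large class of amenable actions, any finite-valued finitary factor of an \iid\ process can be coded from a finite alphabet with almost optimal entropy. This result gives no bound on the coding radius.

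Here we obtain a finite alphabet and exponential tails simultaneously, on amenable and non-amenable graphs alike. On $\Z^d$ we obtain almost optimal entropy as well.

\subsection{Definitions}

All graphs are infinite, connected and locally finite, and $\Gamma$ denotes a group of automorphisms of $G$ with finitely many orbits on $\VV$. We write $\VV_{v,r}$ for the ball of radius $r$ around $v$, and $B(r):=\max_v|\VV_{v,r}|$. The graph has \emph{linear growth} if $B(r)=O(r)$, and \emph{superlinear growth} otherwise.

A \emph{coding} from $Y$ to $X$ is a measurable $\Gamma$-equivariant map $\varphi$ such that $\varphi(Y)$ has the law of $X$. Its \emph{coding radius} $R_v$ is the least $r$ such that the values of $Y$ on $\VV_{v,r}$ determine $\varphi(Y)_v$. The coding is \emph{finitary} if every $R_v$ is almost surely finite, and it is a \emph{block factor of range $a$} if $R_v\le a$ always. As in~\cite{HS}, $X$ is \emph{$\Gamma$-ffiid} if it has a finitary coding from an \iid\ process, and \emph{$\Gamma$-fv-ffiid} if this process can be chosen finite-valued. The coding has \emph{exponential tails} if $\Pr(R_v>r)\le Ce^{-cr}$ for some $C,c>0$, and \emph{stretched-exponential tails} if $\Pr(R_v>r)\le Ce^{-r^c}$.

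We call $\Gamma$ \emph{admissible} if, for every $\gamma\in\Gamma$, the set $\{v:\gamma v\ne v\}$ has no finite connected component. A group acting freely is admissible. If $G$ has no non-trivial automorphism of finite support, then every $\Gamma$ is admissible, including $\Aut(G)$ (Lemma~\ref{lem:admissible}). This covers $\Z^d$, regular trees, and all graphs satisfying the condition
\begin{equation}\label{eq:sphere}
\VV_{u,r}\setminus\VV_{u,r-1}\not\subset\VV_{v,r}\qquad\text{for all distinct $u,v\in\VV$ and all $r\ge1$},
\end{equation}
which is assumed in~\cite[Theorem~8]{HS}.

\subsection{The random-cluster model}

Fix $p\in[0,1]$ and $q\ge1$. On a finite subgraph $G'$ of $G$, the random-cluster measure $\phi^i_{G',p,q}$ gives a configuration with $o$ open edges, $c$ closed edges and $k$ open clusters a probability proportional to $p^o(1-p)^cq^k$. All clusters are counted in the free case $i=0$, and only those avoiding the boundary of $G'$ are counted in the wired case $i=1$. As $G'$ increases to $G$, these measures converge to measures $\phi^0_{p,q}$ and $\phi^1_{p,q}$ on $\{0,1\}^E$. Let $p_c^1(q)$ be the threshold for the existence of an infinite cluster under $\phi^1_{p,q}$. For $p<p_c^1(q)$ the two limits agree, and are denoted by $\phi_{p,q}$. See~\cite{Gr} for background. We regard these measures as random fields on the line graph of $G$, so that the \iid\ process is also indexed by edges.

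Our main result strengthens both the third item of~\cite[Theorem~1]{HS} (for the graphs and groups which it covers) and~\cite[Theorem~3]{HS}.

\begin{theorem}\label{thm:fk}
Let $\Gamma$ be admissible, let $q\ge1$ and let $p<p_c^1(q)$.
\begin{itemize}
\item If $G$ has superlinear growth, then $\phi_{p,q}$ is $\Gamma$-fv-ffiid with exponential tails.
\item If $G$ has linear growth, then $\phi_{p,q}$ is $\Gamma$-fv-ffiid with stretched-exponential tails.
\end{itemize}
\end{theorem}

For a translation-invariant random field on $\Z^d$ or on its line graph, let $h(\cdot)$ denote the entropy per site, the sites being edges in the second case. Factors do not increase entropy, so any coding of $X$ from an \iid\ process $Y$ has $H(Y_v)\ge h(X)$, where $H$ is Shannon entropy. Exponential tails can be achieved arbitrarily close to this bound.

\begin{theorem}\label{thm:fk-entropy}
Let $G=\Z^d$ with $d\ge2$, and let $\Gamma=\Aut(\Z^d)$. Let $q\ge1$, $p<p_c^1(q)$ and $\epsilon>0$. Then $\phi_{p,q}$ has a coding with exponential tails from a finite-valued \iid\ process $Y$ with $H(Y_e)\le h(\phi_{p,q})+\epsilon$.
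\end{theorem}

Harel and Spinka also proved that $\phi^0_{p,q}$ and $\phi^1_{p,q}$ are ffiid when they coincide, and gave a converse on amenable graphs. For the free measure, their converse assumes a property which they call c-amenability, and they ask whether amenability suffices. A short argument shows that it does.

\begin{theorem}\label{thm:converse}
Let $G$ be amenable, let $p\in[0,1]$ and let $q\ge1$. If $\phi^0_{p,q}\ne\phi^1_{p,q}$, then neither measure is $\Gamma$-ffiid.
\end{theorem}

\subsection{The Potts model}

For an integer $q\ge2$, the Potts model at inverse temperature $\beta\ge0$ weights a $q$-coloring of the vertices by a factor $e^\beta$ for each monochromatic edge. The case $q=2$ is the Ising model. Let $\beta_c^{\mathrm w}(q):=-\log(1-p_c^1(q))$. For $\beta<\beta_c^{\mathrm w}(q)$, the infinite-volume measure $\mu_{\beta,q}$ is obtained by giving independent uniform colors to the clusters of $\phi_{p,q}$, where $p=1-e^{-\beta}$. This is the Edwards--Sokal coupling~\cite{Gr}.

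\begin{theorem}\label{thm:potts}
Let $q\ge2$ be an integer and let $0\le\beta<\beta_c^{\mathrm w}(q)$.
\begin{itemize}
\item If $G$ has superlinear growth and $\Gamma$ is admissible, then $\mu_{\beta,q}$ is $\Gamma$-fv-ffiid with exponential tails.
\item If $q=2$, $G=\Z^d$ with $d\ge2$, and $\Gamma=\Aut(\Z^d)$, then for any $\epsilon>0$ such a coding exists with $H(Y_v)\le h(\mu_{\beta,2})+\epsilon$.
\end{itemize}
\end{theorem}

In general, no coding has tails which are lighter than exponential. Indeed, for $\beta>0$ the covariance of two Ising spins at distance $2r+1$ is at least $e^{-C(r+1)}$ by Griffiths' inequality, and it is at most a constant times $\max_v\Pr(R_v>r)$.

\subsection{Discussion}

Harel and Spinka predicted that their finite-valued coding should extend to the full automorphism group, and perhaps to all graphs of sub-exponential growth satisfying~\eqref{eq:sphere}. Theorem~\ref{thm:fk} confirms this, and requires no upper bound on the growth. The second item of Theorem~\ref{thm:potts} answers~\cite[Question~8.2]{MS}, which asks for almost optimal entropy with stretched-exponential tails. Spinka~\cite{S2} asks whether exponential strong spatial mixing implies fv-ffiid with exponential tails. For monotone models in dimension $d\ge2$, Theorem~\ref{thm:general} below shows that weak spatial mixing is enough.

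Some cases remain open. We do not treat groups which are not admissible. On graphs of linear growth, where there is no phase transition, we do not reach exponential tails. We also do not know whether the entropy of an arbitrary finitary factor with exponential tails can be approached as in Theorem~\ref{thm:fk-entropy}; this is~\cite[Question~8.3]{MS}. Regarding Theorem~\ref{thm:converse}, we mention that non-uniqueness need not obstruct finitary codings on non-amenable graphs, as shown by Ray and Spinka~\cite{RS}.

The codings in~\cite{BS,HS,S1} use coupling-from-the-past, which consumes new randomness at every time step. We use instead the standard sequential coupling of monotone measures (see, e.g.,~\cite{DRT}), along one random total order of the infinite graph. It couples all finite volumes at once and needs a single uniform variable per vertex. A different construction without dynamics, for amenable graphs, was given by Tim\'ar~\cite{Ti}. The main part of our proof supplies the digits of these uniform variables from a finite alphabet. The idea of moving spare bits to the places which need them appears in~\cite{BS,HHPR,S1}. We do this in rounds of doubling radius, in such a way that the failures caused by the transport are negligible. The last section uses a form of the interval algorithm of Han and Hoshi~\cite{HH}. Other borrowed tools are credited where they appear.

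\subsection{Organization of the paper}

Section~\ref{sec:general} states two general results on monotone specifications, and Section~\ref{sec:proofs} deduces the theorems above. Section~\ref{sec:sequential} constructs the sequential coupling. Section~\ref{sec:round} defines and analyzes one round of the transport of bits. The general results are then proved in Sections~\ref{sec:fv} and~\ref{sec:entropy}.

\subsection{Notation}

Let $\Delta$ be the maximal degree of $G$, and let $\partial F$ be the set of vertices of $F$ with a neighbor outside $F$. Stochastic domination is denoted by $\leD$. The letters $c,C$ denote positive constants which may change from line to line. We have $B(r+s)\le B(r)B(s)$, so that $\log B(r)=O(r)$. Since $\Gamma$ has finitely many orbits, $|\VV_{v,r}|\ge cB(r)$ for all $v$ and $r$.

We use the following standard estimate (see Janson~\cite{Ja}).

\begin{lemma}\label{lem:conc}
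Let $Z$ be a $\{0,1\}$-valued block factor of range $a$ of an \iid\ process. Let $F\subset\VV$ be finite, and put $T:=\sum_{v\in F}Z_v$, $m:=\E T$ and $b:=B(2a)$. Then, for $x\ge4m$ and $0<\alpha\le1$,
\[
\Pr(T\ge x)\le e^{-x/(2b)},\qquad \Pr(T\le m/2)\le e^{-m/(8b)},\qquad \Pr\big(|T-m|\ge\alpha|F|\big)\le2e^{-\alpha^2|F|/(4b)}.
\]
\end{lemma}

\begin{proof}
Split $F$ greedily into $b$ classes, each consisting of vertices at mutual distance greater than $2a$. The variables in one class are independent, so H\"older's inequality gives $\E e^{\lambda T/b}\le\exp((e^\lambda-1)m/b)$ for all real $\lambda$. Apply Markov's inequality with $\lambda=1$, $\lambda=-1$ and $\lambda=\pm\alpha/2$, respectively.
\end{proof}

\section{Finite-valued codings for monotone specifications}\label{sec:general}

\subsection{The general framework}

We work with the upwards-downwards specifications of~\cite{HS}, and call them specifications for short. Let $S=\{0,1,\dots,|S|-1\}$ be a finite spin space, whose largest and smallest elements are also denoted by $+$ and $-$. Let $\Omega^\pm$ be the set of configurations in $S^\VV$ which equal $\pm$ at all but finitely many vertices.

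A \emph{specification} $\rho$ assigns to each finite $\Lambda\subset\VV$ and each $\tau\in\Omega^+\cup\Omega^-$ a probability measure $\rho^\tau_\Lambda$ on the configurations which agree with $\tau$ off $\Lambda$. This measure depends only on the values of $\tau$ off $\Lambda$, and
\[
\rho^\tau_{\Lambda}(\,\cdot\mid\sigma=\tau\text{ off }\Lambda')=\rho^\tau_{\Lambda'}\qquad\text{for }\Lambda'\subset\Lambda,
\]
whenever the conditioning event has positive probability. It is \emph{$\Gamma$-invariant} if each $\gamma\in\Gamma$ maps $\rho^\tau_\Lambda$ to $\rho^{\gamma\tau}_{\gamma\Lambda}$, and \emph{monotone} if $\tau\le\tau'$ implies $\rho^\tau_\Lambda\leD\rho^{\tau'}_\Lambda$.

Let $\rho$ be monotone and $\Gamma$-invariant. Write $\rho^\pm_\Lambda$ for the measures with constant boundary conditions, and define
\[
\theta(r):=\max_{v\in\VV}\Big(\rho^+_{\VV_{v,r}}[\sigma_v]-\rho^-_{\VV_{v,r}}[\sigma_v]\Big),
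\]
where the brackets denote expectation. This function is non-increasing, and it is comparable to the largest total variation distance between the two laws of $\sigma_v$. Exponential decay of $\theta$ is known as \emph{weak spatial mixing}. If $\theta(r)\to0$, then $\rho^+_\Lambda$ and $\rho^-_\Lambda$ have a common limit $\mu$ as $\Lambda\uparrow\VV$.

\subsection{The general results}

Under an irreducibility assumption, \cite[Theorem~7]{HS} gives a coding of $\mu$ from an infinite alphabet with $\Pr(R_v>r)\le C\theta(r)$. We obtain essentially the same bound from a finite alphabet, provided that $\theta$ decays fast enough. Neither irreducibility nor the marginal finiteness assumption of~\cite[Theorem~8]{HS} is needed. The exponent $30$ has not been optimized.

\begin{theorem}\label{thm:general}
Let $\Gamma$ be admissible, and let $\rho$ be a monotone $\Gamma$-invariant specification with $\theta(r)=O(r^{-30})$. If $G$ has superlinear growth, then there is a coding from a finite-valued \iid\ process $Y$ to $\mu$ such that
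\begin{equation}\label{eq:tail}
\Pr(R_v>Cr)\le C\big(\theta(r)+e^{-r}\big)\qquad\text{for all $v\in\VV$ and $r\ge1$.}
\end{equation}
If $G$ has linear growth, the same holds with $\Pr(R_v>Cr^3)$ on the left-hand side.
\end{theorem}

\begin{theorem}\label{thm:general-entropy}
Let $G$ be $\Z^d$ or its line graph, where $d\ge2$, and let $\Gamma=\Aut(\Z^d)$. Let $\rho$ be as in Theorem~\ref{thm:general}, and let $\epsilon>0$. Then there is a coding to $\mu$ satisfying~\eqref{eq:tail} from a finite-valued \iid\ process $Y$ with $H(Y_v)\le h(\mu)+\epsilon$.
\end{theorem}

\section{Proofs of main results}\label{sec:proofs}

\subsection{The random-cluster model}

We first check the claims about admissibility.

\begin{lemma}\label{lem:admissible}
If $G$ has no non-trivial automorphism of finite support, which is the case under~\eqref{eq:sphere}, then every $\Gamma$ is admissible. If $\Gamma$ is admissible for $G$, then it is admissible for the line graph of $G$.
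\end{lemma}

\begin{proof}
Suppose that the set of vertices moved by $\gamma$ has a finite component $F$. Some neighbor of $F$ is fixed by $\gamma$, and it is adjacent to each of the components $\gamma^jF$. Hence their union $F'$ is finite. The map which equals $\gamma$ on $F'$ and the identity elsewhere is a non-trivial automorphism of finite support. Such an automorphism, mapping $u$ to $v\ne u$, fixes all large spheres around $u$ pointwise. These are then also spheres around $v$, so that~\eqref{eq:sphere} fails.

Next, suppose that the set of edges moved by $\gamma\in\Gamma$ has a finite component $K$ in the line graph. Let $F\ne\emptyset$ be the set of moved endpoints of edges in $K$. A fixed edge with a moved endpoint $x$ must be $\{x,\gamma x\}$, with $\gamma^2x=x$. If no such edge meets $F$, then $F$ contains all moved neighbors of its vertices. If some such edge meets $F$, then $\gamma^2K=K$, and $F\cup\gamma F$ has this property. In both cases $\Gamma$ is not admissible for $G$.
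\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:fk} and~\ref{thm:fk-entropy}]
We use the following facts from~\cite[Section~3.1]{HS}. For $q\ge1$, the random-cluster model defines a monotone $\Gamma$-invariant specification on the line graph, with $S=\{0,1\}$, for which $\rho^+_\Lambda\to\phi^1_{p,q}$ and $\rho^-_\Lambda\to\phi^0_{p,q}$. For $p<p_c^1(q)$, it satisfies $\theta(r)\le Ce^{-cr}$. The last bound is deduced there from the sharpness theorem of Duminil-Copin, Raoufi and Tassion~\cite[Theorem~1.2]{DRT}, by which
\begin{equation}\label{eq:sharp}
\phi^1_{\VV_{v,r},p,q}\big(v\leftrightarrow\partial\VV_{v,r}\big)\le Ce^{-cr}\qquad\text{for }p<p_c^1(q).
\end{equation}
The line graph has linear growth if and only if $G$ does. Thus Theorem~\ref{thm:fk} follows from Lemma~\ref{lem:admissible} and Theorem~\ref{thm:general}, and Theorem~\ref{thm:fk-entropy} follows from Theorem~\ref{thm:general-entropy}.
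\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
As in~\cite{HS}, we contradict the exponential concentration which holds for finitary factors. We drop $p$ and $q$ from the notation, and suppose that $\phi^i$ is $\Gamma$-ffiid. Since $\phi^0\leD\phi^1$ and the measures differ, some edge $e$ has $3\alpha:=\phi^1[\omega_e]-\phi^0[\omega_e]>0$. Take finite sets $F_n\subset\VV$ with $|\partial F_n|=o(|F_n|)$. Let $E_n$ be the set of edges spanned by $F_n$, and let $O_n:=E_n\cap\Gamma e$. Every vertex is within bounded distance of $\Gamma e$, so $|O_n|\ge c|F_n|$ for large $n$. Let $T_n$ be the number of open edges in $O_n$, and let
\[
\cE_n:=\big\{|T_n-\phi^i[T_n]|>2\alpha|O_n|\big\}.
\]
By truncating the coding at a large radius, we place a sample of $\phi^i$ between two block factors which differ at each edge with probability at most $\alpha$. Lemma~\ref{lem:conc}, applied to both, gives $\phi^i(\cE_n)\le4e^{-c|F_n|}$. Under $\phi^{1-i}$, the variable $|T_n-\phi^i[T_n]|/|O_n|$ is at most $1$ and has mean at least $3\alpha$. Hence $\phi^{1-i}(\cE_n)\ge\alpha$.

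The restrictions of $\phi^0$ and $\phi^1$ to $E_n$ are both mixtures of random-cluster measures on $(F_n,E_n)$ with some vertices of $\partial F_n$ identified. Such identifications change the number of clusters by at most $|\partial F_n|$. Therefore
\[
\phi^i(\cE_n)\ge q^{-2|\partial F_n|}\phi^{1-i}(\cE_n)\ge e^{-o(|F_n|)},
\]
which is a contradiction.
\end{proof}

\subsection{The Potts model}

\begin{proof}[Proof of Theorem~\ref{thm:potts}]
We use the labeling $A$, the names $N_s$ and the order $\prec$ constructed in Section~\ref{sec:names}. Let $\varphi$ be the coding of $\phi_{p,q}$ given by Theorem~\ref{thm:fk}. Give each vertex $v$, independently, the label $A_v$, a uniform color, and $\Delta$ samples from the single-edge law of the input of $\varphi$. An edge $\{u,v\}$ with $u\prec v$ takes the $j$th sample of $u$, where $j$ is the rank of $v$ among the neighbors of $u$. The resulting process on the edges is \iid\ and is independent of the labels and colors. Apply $\varphi$ to it, and give each cluster the color of its $\prec$-least vertex. This is a coding of $\mu_{\beta,q}$ from a finite-valued \iid\ process.

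The output at $v$ is determined within distance $O(r)$ if three events occur. The cluster of $v$ lies in $\VV_{v,r}$; all edges meeting $\VV_{v,r}$ have coding radius at most $C_1r$ under $\varphi$; and $N_{C_2r}$ is injective on $\VV_{v,(C_1+5)r}$. By~\eqref{eq:sharp} and union bounds, each of these fails with probability at most $Ce^{-cr}$, if we choose the integer $C_1$ and then the integer $C_2$ large enough. This proves the first item.

The Ising specification is monotone, and its function $\theta$ decays exponentially by the Edwards--Sokal coupling and~\eqref{eq:sharp}. The second item thus follows from Theorem~\ref{thm:general-entropy}.
\end{proof}

\section{Construction of codings via sequential sampling}\label{sec:sequential}

From now on, $\rho$ is a monotone $\Gamma$-invariant specification with $\theta(r)\to0$.

\subsection{Ordering the vertices}\label{sec:names}

A \emph{labeling} is a finite-valued \iid\ process $A$, together with a finite-valued block factor $N_s$ of $A$ of range $s$ for each $s\ge1$. We require that $N_{s+1}(v)$ determines $N_s(v)$ and that, for some $c_A>0$,
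\begin{equation}\label{eq:names}
\Pr\big(N_s(u)=N_s(v)\big)\le e^{-c_As}\qquad\text{for all $u\ne v$ and $s\ge1$.}
\end{equation}
We call $N_s(v)$ the \emph{name} of $v$ at depth $s$. Fix an order on the possible names at each depth, and compare the sequences $(N_s(v))_{s\ge1}$ lexicographically. Almost surely this gives a total order $\prec$ on $\VV$, which depends equivariantly on $A$. If $N_s$ is injective on a set, then the names at depth $s$ determine the order on that set.

\begin{lemma}\label{lem:names}
If $\Gamma$ is admissible, then a labeling exists. If $G$ is $\Z^d$ or its line graph, then $A$ can be taken to be Bernoulli$(\zeta)$ for any $\zeta\in(0,\frac12]$.
\end{lemma}

\begin{proof}
Let $A_v$ be uniform on $9\Delta^4$ symbols, and let $N_s(v)$ be the $\Gamma$-orbit of the pair $(v,A|_{\VV_{v,s}})$. Suppose that $N_s(u)=N_s(v)$ with $u\ne v$. Then some $\gamma\in\Gamma$ has $\gamma u=v$ and $A_{\gamma w}=A_w$ for all $w\in\VV_{u,s}$. By admissibility, there is a self-avoiding path $w_0,\dots,w_s$ from $u$ all of whose vertices are moved by $\gamma$. Its image $w'_0,\dots,w'_s$ is a path from $v$ with $w'_i\ne w_i$ and $A_{w'_i}=A_{w_i}$ for all $i$. There are at most $\Delta^{2s}$ pairs of such paths. For a given pair, the equalities group at least $s+1$ vertices into classes of size at least two, so they hold with probability at most $(9\Delta^4)^{-(s+1)/2}$. The probability in~\eqref{eq:names} is therefore at most $3^{-s}$.

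For the second statement we follow~\cite[Section~6]{HS}, and let $N_s(v)$ list the sums of $A$ over the spheres of radii $1,\dots,s$ around $v$. Given distinct vertices, or distinct edges, $u$ and $v$ of $\Z^d$, there is a signed coordinate direction in which $u$ reaches strictly further than $v$. Moving from $u$ in this direction, we find sites $w_i$ with $\dist(w_i,u)=i<\dist(w_i,v)$ for all $i\ge1$. Among the first $i$ sums of $u$ and of $v$, only the $i$th sum of $u$ involves $A_{w_i}$. Thus, given that the first $i-1$ sums agree, the $i$th sums agree with probability at most $1-\zeta$.
\end{proof}

\subsection{The sequential coupling}

Fix a labeling $A$. Let $(U_v)_{v\in\VV}$ be independent uniform variables on $(0,1)$, independent of $A$. For a finite set $\Lambda$, a vertex $w\in\Lambda$ and $\tau\in\Omega^+\cup\Omega^-$, define
\[
\Lambda_w:=\{u\in\Lambda:u\succeq w\},\qquad Q^\tau_{\Lambda,w}(x):=\min\big\{j\in S:\rho^\tau_{\Lambda_w}(\sigma_w\le j)\ge x\big\},\quad x\in(0,1).
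\]
This quantile function is non-decreasing, has fewer than $|S|$ jumps, and depends only on the values of $\tau$ off $\Lambda_w$. We define $\sigma^{\pm,\Lambda}$ to be the configuration $\sigma$ which equals $\pm$ off $\Lambda$, and which is given on $\Lambda$, in increasing order, by
\begin{equation}\label{eq:recursion}
\sigma_w:=Q^\sigma_{\Lambda,w}(U_w).
\end{equation}
By consistency of $\rho$, the conditional law of $\sigma^{\pm,\Lambda}$ given $A$ is $\rho^\pm_\Lambda$.

\begin{lemma}\label{lem:mono}
If $\Lambda\subset\Lambda'$, then $\sigma^{-,\Lambda}\le\sigma^{-,\Lambda'}\le\sigma^{+,\Lambda'}\le\sigma^{+,\Lambda}$.
\end{lemma}

\begin{proof}
The middle inequality follows from monotonicity by induction along $\prec$. The two others are symmetric, and we prove the last. Write $\sigma:=\sigma^{+,\Lambda}$ and $\sigma':=\sigma^{+,\Lambda'}$. Off $\Lambda$ there is nothing to prove. Let $w\in\Lambda$ and assume inductively that $\sigma'\le\sigma$ off $\Lambda_w$. By consistency, $\rho^{\sigma'}_{\Lambda'_w}$ is a mixture of measures $\rho^\tau_{\Lambda_w}$ in which $\tau=\sigma'$ off $\Lambda'_w$. Since $\sigma$ equals $+$ on $\Lambda'_w\setminus\Lambda_w$, each such $\tau$ is at most $\sigma$ off $\Lambda_w$. Hence $\rho^{\sigma'}_{\Lambda'_w}\leD\rho^\sigma_{\Lambda_w}$, and so $\sigma'_w\le\sigma_w$.
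\end{proof}

It follows that, for $\Lambda=\VV_{v,r}$,
\begin{equation}\label{eq:disagree}
\Pr\big(\sigma^{+,\Lambda}_v\ne\sigma^{-,\Lambda}_v\mid A\big)\le\E\big[\sigma^{+,\Lambda}_v-\sigma^{-,\Lambda}_v\mid A\big]\le\theta(r).
\end{equation}
Thus $\sigma^{+,\Lambda}$ and $\sigma^{-,\Lambda}$ almost surely converge to a common limit $X$ as $\Lambda\uparrow\VV$. The conditional law of $X$ given $A$ is $\mu$.

The next lemma shows that $U_w$ is no longer needed once $X_w$ is known. Given $D\subset\VV$, define $\sigma^{\pm,\Lambda,D}$ in the same way as $\sigma^{\pm,\Lambda}$, except that~\eqref{eq:recursion} is replaced by $\sigma_w:=X_w$ for $w\in\Lambda\setminus D$.

\begin{lemma}\label{lem:substitute}
Almost surely, for all finite $\Lambda$ and all $D$,
\[
\sigma^{-,\Lambda}\le\sigma^{-,\Lambda,D}\le X\le\sigma^{+,\Lambda,D}\le\sigma^{+,\Lambda}.
\]
\end{lemma}

\begin{proof}
Choose $\Lambda'\supset\Lambda$ so large that $\sigma^{+,\Lambda'}=X$ on $\Lambda$. We check $\sigma^{+,\Lambda'}_w\le\sigma^{+,\Lambda,D}_w\le\sigma^{+,\Lambda}_w$ by induction on $w\in\Lambda$. For $w\notin D$, this is Lemma~\ref{lem:mono}. For $w\in D$, the first inequality is the inductive step in the proof of that lemma, and the second follows from monotonicity. The case of $-$ is symmetric.
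\end{proof}

\section{Transporting random bits}\label{sec:round}

\subsection{Overview of the construction}

The coding never generates $U_w$ in full. It keeps an interval $I_w$ in which $U_w$ may be thought to lie, and halves this interval whenever $w$ receives a fair bit. In round $n$, the vertices whose spins are still unknown receive bits, and then try to compute the two bounds of Lemma~\ref{lem:substitute} in a ball of radius $r=2^n$. They succeed if no interval contains a jump of the relevant quantile function.

To make the failure probability exponentially small in $r$, we could give order $r$ bits to each of these vertices. In two dimensions, our estimates do not guarantee so large a supply within distance $O(r)$. We therefore make two deliveries. After a first, smaller delivery, we can identify a sparse set containing all vertices which may need more precision. The second delivery goes only to this set.

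\subsection{States and pools}

The input is $Y=(A,W,J)$, made of three independent finite-valued \iid\ processes. The process $A$ is a labeling, and $W$ is used only at the start. The variable $J_v$ is a fair bit with probability $\eta\in(0,\frac12]$, and is blank otherwise. Let $\xi_v$ be the indicator that $J_v$ is not blank. We take $U$ to be independent of $Y$.

A \emph{state} assigns to each vertex $v$ an open interval $I_v\subset(0,1)$, and declares $v$ to be either \emph{pending}, or \emph{resolved} with some value in $S$. We run two versions of the construction. The \emph{real} version is a function of $Y$ and defines the coding. The \emph{ideal} version is a function of $(A,\xi,U)$ and is used for the analysis.

A \emph{start of defect $\delta$} is a pair of random states $Z$ (ideal) and $Z'$ (real) such that:
\begin{enumerate}[(S1)]
\item $Z$ is a block factor of $(A,U)$, and $Z'$ is a block factor of $(A,W)$.
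\item $(A,Z)$ and $(A,Z')$ have the same law.
\item Given $(A,Z)$, the variables $U_v$ are independent and uniform on the intervals $I_v$ of $Z$. Every vertex $v$ which is resolved in $Z$ has the value $X_v$.
\item Each vertex is pending with probability at most $\delta$.
\end{enumerate}

We split the bits of $J$ into disjoint pools, one for each delivery. Fix a prefix-free sequence of binary words, the $j$th of which has length $\ell_j\le2\log_2j+1$. Let $\cP_j$ be the set of vertices $v$ with $\xi_v=1$ for which the parities of the sums of $\xi$ over the spheres of radii $1,\dots,\ell_j$ around $v$ spell the $j$th word. These sets are disjoint, and $\cP_j$ is a block factor of $\xi$ of range $\ell_j$. The parities are independent of each other and of $\xi_v$, and take each value with probability at least $\eta$. Hence $\Pr(v\in\cP_j)\ge\eta^{\ell_j+1}$. Consequently, there is a constant $C_*$, depending only on $G$ and $\eta$, such that $\kappa:=n^{-C_*}$ satisfies
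\begin{equation}\label{eq:pools}
\E|\cP_j\cap\VV_{u,L}|\ge2\kappa B(L)\qquad\text{and}\qquad B(2\ell_j)\le1/\kappa
\end{equation}
for all $n\ge2$, $j\in\{2n,2n+1\}$, $u\in\VV$ and $L\ge0$.

\subsection{One round}

Let $n\ge3$. With $\kappa$ as above, the parameters of round $n$ are
\[
r:=2^n,\qquad t:=\lceil r^{0.55}\rceil,\qquad \Theta:=2B(r)|S|^t,\qquad k:=4t+2\log(\Theta B(r)).
\]
Note that $k\le C(t+\log B(r))$. The round also depends on an integer $L\ge r$, to be chosen later. Given $L$, we use~\eqref{eq:names} to fix a depth $s\le CL$ such that $N_s$ is injective on any given ball of radius $8L$ with probability at least $1-e^{-r}$. Here $C$ depends on $c_A$. The last parameter is a function $f$ from the finite set of names at depth $s$ to $(0,1]$. We say that $v$ is \emph{clear} if $N_s$ is injective on $\VV_{v,L}$. The round is built from two operations.

\smallskip
\emph{Delivering a pool $\cP$ to a set $D$.} Each clear $u\in\cP$ lists $D\cap\VV_{u,L}$ in increasing order. If the list has length $m\ge1$, then $u$ sends its bit to the vertex in position $\lceil mf(N_s(u))\rceil$. A clear vertex $w$ which is sent $K$ bits divides $I_w$ into $2^K$ equal open subintervals and replaces $I_w$ by one of them. In the real version, it takes the one encoded by the bits, read in the order of their senders. In the ideal version, it takes the one containing $U_w$. Vertices which are not clear ignore the bits sent to them.

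\smallskip
\emph{Scanning $\Lambda=\VV_{v,r}$ with sign $\pm$.} We visit the vertices of $\Lambda$ in increasing order, and maintain a list of \emph{candidates}. A candidate is a partial configuration which equals $\pm$ off $\Lambda$, and which is defined inside $\Lambda$ on the vertices already visited. Initially there is one candidate. At a resolved vertex $w$, each candidate is extended by the value of $w$. At a pending vertex $w$, each candidate $\tau$ is replaced by its extensions by all values which $Q^\tau_{\Lambda,w}$ takes on $I_w$. If some candidate has more than one extension, the scan \emph{flags} $w$. The scan is abandoned as soon as it has flagged $t$ vertices.

\smallskip
Let $D$ be the set of pending vertices at the beginning of round $n$. The round has four steps.
\begin{enumerate}
\item Deliver $\cP_{2n}$ to $D$.
\item For each clear $v$, scan $\VV_{v,r}$ with both signs. Let $M\subset D$ be the set of vertices flagged by at least one scan.
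\item Deliver $\cP_{2n+1}$ to $M$.
\item Simultaneously for all clear $v\in D$, scan $\VV_{v,r}$ again with both signs. If these two scans flag nothing and their final candidates agree at $v$, resolve $v$ with this value.
\end{enumerate}

All these operations are equivariant. Each of the first three steps looks to distance at most $2L$, and the last to distance $L$. The names have range $s$ and the two pools have range at most $L$. Thus, in both versions, if the old state is a block factor, then so is the new state, and
\begin{equation}\label{eq:range}
\text{the range increases by at most }8L+s\le CL.
\end{equation}

\begin{lemma}\label{lem:exact}
Apply rounds $n_0+1,n_0+2,\dots$ to a start. Let the \emph{history} at a given step consist of $A$, $\xi$ and all states so far. Then the history has the same law in the two versions. In the ideal version, given the history, the $U_v$ are independent and uniform on the current intervals, and every resolved vertex $v$ has the value $X_v$.
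\end{lemma}

\begin{proof}
This holds initially by (S2) and (S3). In a delivery, the history determines who sends a bit to whom. In the real version, the pool has not been used before, so its bits are independent and fair given the history. In the ideal version, the $U_w$ are conditionally independent and uniform on their intervals. In both versions, therefore, the recipients choose their subintervals uniformly and independently, and in the ideal version the $U_w$ are then independent and uniform on the new intervals. The other steps are determined by the history. Finally, since $U_w\in I_w$, an ideal scan of $\Lambda$ which flags nothing ends with the single candidate $\sigma^{\pm,\Lambda,D}$. By Lemma~\ref{lem:substitute}, Step~4 assigns only correct values.
\end{proof}

\subsection{The probability of remaining pending}

\begin{proposition}\label{prop:round}
There are constants $n_1$ and $C_0$, depending only on $G$, $\Gamma$, $|S|$ and $\eta$, such that the following holds for $n\ge n_1$. Suppose that, in the ideal version, the pending set $D$ at the beginning of round $n$ is contained in a set $D'$ which is a block factor of $(A,\xi,U)$ of range $a$. Suppose that
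\begin{equation}\label{eq:hyp}
\max_w\Pr(w\in D')\le\frac{\kappa}{4k}\qquad\text{and}\qquad B(L)\ge r^{0.1}\,k\,B(2a)\big(r+\log B(L)\big).
\end{equation}
Then $f$ can be chosen so that each vertex is pending after round $n$ with probability at most $C_0(\theta(r)+e^{-r})$.
\end{proposition}

\begin{proof}
Choose the values of $f$ independently and uniformly in $(0,1]$, independently of everything else. We show that a fixed vertex $v$ is then pending after the round with probability at most $\theta(r)+8e^{-r}$. Summing over representatives of the orbits of $\Gamma$, and fixing an $f$ for which the sum is at most its mean, gives the proposition. This way of removing randomness is familiar from distributed computing; see, e.g.,~\cite{CKP}.

Let $\cF$ be the $\sigma$-algebra generated by the history before the round. Put $\Lambda:=\VV_{v,r}$ and $z:=r+\log B(L)$, so that $B(8L)\le e^{8z}$. Throughout, $n$ is assumed to be large.

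\smallskip
\emph{Supply and demand.} Let $\cG\in\cF$ be the event that $N_s$ is injective on $\VV_{v,8L}$ and that, for all $u\in\VV_{v,8L}$,
\[
|\cP_{2n}\cap\VV_{u,L}|\ge\kappa B(L),\qquad|\cP_{2n+1}\cap\VV_{u,L}|\ge\kappa B(L),\qquad|D\cap\VV_{u,L}|\le\frac{\kappa B(L)}k.
\]
By Lemma~\ref{lem:conc} and~\eqref{eq:pools}, each of the first two inequalities fails with probability at most $\exp(-\kappa^2B(L)/4)$. By the same lemma applied to $D'$, the third fails with probability at most $\exp(-\kappa B(L)/(2kB(2a)))$. Since $\kappa^2r^{0.1}\to\infty$, both bounds are at most $e^{-10z}$ by~\eqref{eq:hyp}. Hence $\Pr(\cG^c)\le4e^{-r}$. On $\cG$, all vertices of $\VV_{v,7L}$ are clear. We now condition on $\cF$ and assume that $\cG$ occurs.

\smallskip
\emph{The first delivery.} Let $K_w$ be the number of bits which $w$ receives in Step~1. Fix $w_1\prec\dots\prec w_m$ in $D\cap\VV_{v,3L}$. Each $w_i$ has at least $\kappa B(L)$ possible senders, and each of them chooses $w_i$ with probability at least $k/(\kappa B(L))$. The senders have distinct names, so they choose independently. If $p_u$ is the probability that the sender $u$ chooses one of the $w_i$, then $\sum_up_u\ge km$ and
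\begin{equation}\label{eq:laplace}
\E\big[2^{-(K_{w_1}+\dots+K_{w_m})}\mid\cF\big]=\prod_u\Big(1-\frac{p_u}2\Big)\le e^{-km/2}.
\end{equation}

\smallskip
\emph{The flagged set.} Let $w\in D\cap\VV_{v,3L}$, and condition further on $f$ and on $(U_u)_{u\prec w}$. This determines $K_w$, the set $\{u\in M:u\prec w\}$, and the candidates with which the scans of Step~2 arrive at $w$. At most $2B(r)$ scans arrive at $w$, each with at most $|S|^{t-1}$ candidates. Their quantile functions have at most $\Theta$ jumps in total. The vertex $w$ is flagged only if its new interval contains one of these jumps, and this has conditional probability at most $\Theta2^{-K_w}$. We apply this to $w_m,\dots,w_1$ in turn, and then average over $f$ using~\eqref{eq:laplace}. This gives
\begin{equation}\label{eq:flags}
\Pr(w_1,\dots,w_m\in M\mid\cF)\le\big(\Theta e^{-k/2}\big)^m=\Big(\frac{e^{-2t}}{B(r)}\Big)^m.
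\end{equation}
Let $\cB_1$ be the event that $|M\cap\Lambda|\ge t$. By~\eqref{eq:flags}, it has probability at most $e^{-2t^2}$. Let $\cB_2$ be the event that $|M\cap\VV_{u,L}|\ge\kappa B(L)/t^2$ for some $u\in\VV_{v,2L}$. Taking $m:=\lceil\kappa B(L)/t^2\rceil$ in~\eqref{eq:flags}, the probability of this for a given $u$ is at most
\[
\binom{B(L)}me^{-2tm}\le\Big(\frac{et^2e^{-2t}}\kappa\Big)^m\le e^{-tm}\le e^{-\kappa B(L)/t}\le e^{-10z},
\]
where the last step uses~\eqref{eq:hyp} and $k\ge t$. Thus $\cB_2$ has probability at most $e^{-r}$.

\smallskip
\emph{The second delivery.} Condition on $\cF$, on $U$, and on the values of $f$ at the names of the vertices in $\cP_{2n}\cap\VV_{v,8L}$. This determines $M\cap\VV_{v,3L}$, and hence whether $\cB_2$ occurs. The pools are disjoint and the names are distinct, so the values of $f$ used by $\cP_{2n+1}\cap\VV_{v,2L}$ are still independent and uniform. Suppose that $\cB_2$ does not occur, and let $K'_w$ be the number of bits which $w\in M\cap\Lambda$ receives in Step~3. The computation in~\eqref{eq:laplace}, with $t^2$ in place of $k$, shows that $2^{-K'_w}$ has conditional mean at most $e^{-t^2/2}$. By Markov's inequality, $K'_w<t^2/2$ has conditional probability at most $(2/e)^{t^2/2}\le e^{-t^2/7}$. Let $\cB_3$ be the event that $\cB_2$ does not occur and that $K'_w<t^2/2$ for some $w\in M\cap\Lambda$. It has probability at most $B(r)e^{-t^2/7}$.

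\smallskip
\emph{Precision.} Write $\tau^\pm:=\sigma^{\pm,\Lambda,D}$, and let $I^0_w$ be the interval of $w$ at the beginning of the round. Let $\cB_4$ be the event that, for some $w\in D\cap\Lambda$ and some sign, $U_w$ is within distance $2^{-t^2/2}|I^0_w|$ of a jump of $Q^{\tau^\pm}_{\Lambda,w}$. These jumps are determined by $\cF$ and $(U_u)_{u\prec w}$, given which $U_w$ is uniform on $I^0_w$. Hence $\cB_4$ has probability at most $4|S|B(r)2^{-t^2/2}$.

\smallskip
\emph{Conclusion.} Since $t^2\ge r^{1.1}$ and $\log B(r)=O(r)$, each of $\cB_1,\dots,\cB_4$ has conditional probability at most $e^{-r}$ on $\cG$. Suppose that $v\in D$, that $\cG$ occurs, and that none of the $\cB_i$ does. The two scans of $\Lambda$ in Step~2 are then completed. Since $U_w\in I_w$, the restriction of $\tau^\pm$ is always among the candidates of the scan with sign $\pm$.

Let $w\in D\cap\Lambda$. If $w\notin M$, it follows that both functions $Q^{\tau^\pm}_{\Lambda,w}$ are constant on the final interval of $w$. If $w\in M$, the final interval contains $U_w$ and has length at most $2^{-t^2/2}|I^0_w|$, so again both functions are constant on it. By induction along $\Lambda$, the two scans of $\Lambda$ in Step~4 flag nothing and end with $\tau^+$ and $\tau^-$. Thus $v$ is resolved unless $\tau^+_v\ne\tau^-_v$. By Lemma~\ref{lem:substitute} and~\eqref{eq:disagree}, the unconditional probability of the latter event is at most $\theta(r)$.
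\end{proof}

\section{Codings from finite-valued \iid\ processes}\label{sec:fv}

To choose the radii $L$, we need a consequence of the structure theory of graphs of polynomial growth.

\begin{lemma}\label{lem:growth}
Either $cr^d\le B(r)\le Cr^d$ for some integer $d\ge1$ and all $r\ge1$, or $B(y)\ge c(y/x)^6B(x)$ for all $y\ge x\ge1$.
\end{lemma}

\begin{proof}
Both alternatives are preserved by quasi-isometries between quasi-transitive graphs. We may thus assume that $G$ is transitive, by passing to one orbit and joining its vertices which lie within a large fixed distance. Tessera and Tointon~\cite[Theorem~1.3]{TT} prove that for each $K$ there is $x_0$ such that, if $B(3x)\le KB(x)$ for some $x\ge x_0$, then $G$ is quasi-isometric to a Cayley graph of a virtually nilpotent group. If this happens for $K=3^6$, the first alternative holds by the theorem of Bass and Guivarc'h~\cite{Ba}. Otherwise $B(3x)>3^6B(x)$ for all large $x$, and iteration gives the second alternative.
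\end{proof}

\begin{proposition}\label{prop:complete}
Suppose that $\theta(r)=O(r^{-30})$, and let $\eta\in(0,\frac12]$. There is $\delta>0$, depending only on $G$, $\Gamma$, $\rho$ and $\eta$, with the following property. If a labeling $A$ and a finite-valued \iid\ process $W$ admit a start of defect $\delta$, then there is a coding from $(A,W,J)$ to $\mu$ which satisfies the tail bound of Theorem~\ref{thm:general}.
\end{proposition}

It will matter in Section~\ref{sec:entropy} that $\delta$ depends neither on the labeling nor on the range of the start.

\begin{proof}
Let $\delta_n:=C_0(\theta(2^n)+e^{-2^n})$. This sequence is decreasing and is $O(2^{-30n})$. Fix a large $n_0\ge n_1$ and put $\delta:=\delta_{n_0}$. We regard the start as the outcome of round $n_0$. We construct the rounds $n>n_0$ inductively, so that each vertex lies in the set $D_n$ of vertices pending after round $n$ with probability at most $\delta_n$. Let $a_{n_0}\ge1$ be an integer bounding the range of the start, and let $a_n:=a_{n-1}+8L+s$, with the parameters of round $n$. By~\eqref{eq:range}, $a_n$ bounds the range of the state after round $n$ in both versions.

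In round $n$, we apply Proposition~\ref{prop:round} with
\[
j(n):=\max\{n_0,\lfloor n/25\rfloor\},\qquad D':=D_{j(n)},\qquad a:=a_{j(n)},
\]
and with
\[
L:=\begin{cases}r+\lceil r^{0.9}\rceil a^2&\text{if $G$ has superlinear growth},\\ r^2a^2&\text{if $G$ has linear growth}.\end{cases}
\]
We check that~\eqref{eq:hyp} holds for all large $n$, uniformly in $a\ge1$. Its first part holds because $\delta_{j(n)}\le\delta_{\lfloor n/25\rfloor}=O(r^{-1.2})$, while $k=O(r)$ and $\kappa=n^{-C_*}$. For the second part we use Lemma~\ref{lem:growth}.
\begin{itemize}
\item Suppose that the growth is polynomial of degree $d$. Then $k\le Cr^{0.55}$ and $r+\log B(L)\le CrL^{0.1}$, so it suffices to have $B(L)\ge Cr^{1.65}a^dL^{0.1}$. This holds for large $r$, since $L^{d-0.1}$ is at least $r^{1.71}a^d$ when $d\ge2$, and at least $r^{1.8}a$ when $d=1$.
\item Otherwise, since $a\le\sqrt L$ and $2a\le L$, we have $B(L)\ge cL^3B(2a)$. This suffices, because $r^{0.1}k(r+\log B(L))\le CL^{2.1}$ and $L\ge r$.
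\end{itemize}
The constants here do not depend on $A$ or on the start. Thus $n_0$ can be chosen independently of them, and the induction goes through.

We now bound $a_n$, allowing constants to depend on $A$ and on the start. Suppose that the growth is superlinear. The sequence $a_{j(n)}$ is non-decreasing, so summing~\eqref{eq:range} gives
\begin{equation}\label{eq:an}
a_n\le C\big(2^n+2^{0.9n}a_{j(n)}^2\big).
\end{equation}
In particular $\log_2a_n\le C+n+2\log_2a_{\lfloor n/25\rfloor}$ for $n\ge25n_0$, and induction gives $\log_2a_n=O(n)$. The finite number $\alpha:=\limsup_n\frac1n\log_2a_n$ satisfies $\alpha\le\max\{1,\,0.9+\frac2{25}\alpha\}$ by~\eqref{eq:an}. Hence $\alpha\le1$. Then $a_{j(n)}^2\le2^{0.09n}$ for large $n$, and~\eqref{eq:an} yields $a_n\le C2^n$. For linear growth, the same argument gives $\alpha\le2+\frac2{25}\alpha$, so that $\alpha<3$ and $a_n\le C8^n$.

Define $\varphi(Y)_v$ to be the value with which $v$ is resolved in the real version, and to be $0$ if this never happens. The map $\varphi$ is equivariant. Since $\delta_n\to0$, almost surely every vertex is resolved, and Lemma~\ref{lem:exact} shows that $\varphi(Y)$ has the law of $X$, which is $\mu$. If $v$ is resolved by round $n$, then $R_v\le a_n$. Therefore $\Pr(R_v>a_n)\le\delta_n$ for all $n\ge n_0$. As $\theta$ is non-increasing, this is the required bound.
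\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\eta=\frac12$ and a labeling from Lemma~\ref{lem:names}. It suffices to find starts of arbitrarily small defect. Fix integers $r,m,s$, and divide $(0,1)$ into $2^m$ equal open intervals. In the real state, $I_v=W_v$ is a uniformly chosen one of them. In the ideal state, $I_v$ is the one containing $U_v$. If $N_s$ is injective on $\VV_{v,r}$, scan this ball with both signs, treating all vertices as pending. Resolve $v$ if the two scans flag nothing and agree at $v$.

Properties (S1)--(S3) hold by construction and Lemma~\ref{lem:mono}. A scan which has flagged nothing so far flags the next vertex with probability at most $|S|2^{-m}$. By~\eqref{eq:names} and~\eqref{eq:disagree}, the defect is thus at most
\[
\theta(r)+2|S|B(r)2^{-m}+B(r)^2e^{-c_As}.
\]
This is as small as we wish if we choose $r$, and then $m$ and $s$, large enough.
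\end{proof}

\section{Codings of almost optimal entropy}\label{sec:entropy}

The processes $A$ and $J$ can have arbitrarily small entropy. It remains to construct a start in which $W$ has entropy close to $h:=h(\mu)$.

\begin{proof}[Proof of Theorem~\ref{thm:general-entropy}]
Let $\alpha:=\epsilon/6$. Let $W_v$ have a law $\nu$ of entropy $h+4\alpha$ with full support on a finite ordered alphabet. Choose $\eta$ so that $H(J_v)\le\alpha$, and let $\delta$ be given by Proposition~\ref{prop:complete}. Let $A$ be the Bernoulli$(\zeta)$ labeling of Lemma~\ref{lem:names}. We construct a start of defect $\delta$, with $\zeta$ so small that $H(A_v)\le\alpha$. Then $H(Y_v)\le h+\epsilon$, and the theorem follows.

\smallskip
\emph{Cells.} Place the sites of $G$ in $\R^d$, representing edges by their midpoints, so that $\Gamma$ acts by Euclidean isometries. Consider the open Voronoi cells of the set $\{v:A_v=1\}$. Fix integers $\lambda,\lambda',s$. Call a cell \emph{usable} if it contains a Euclidean ball of radius $\lambda$, its diameter is at most $\lambda'$, and $N_s$ is injective on its sites. The usable cell containing a site, or the absence of one, is determined by $A$ within bounded distance. Sites outside the usable cells are pending and have the interval $(0,1)$.

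\smallskip
\emph{The start in a cell.} Let $\Lambda$ be the set of sites of a usable cell, and regard $W_\Lambda$ as a word, read in the order $\prec$. We visit the sites of $\Lambda$ in increasing order. We maintain a set $\cA$ of words, initially the set of all words. We also maintain two partial configurations $\tau^+$ and $\tau^-$, initially defined only off $\Lambda$, where they equal $+$ and $-$.

At the site $w$, arrange the words $x\in\cA$ in lexicographic order as consecutive open subintervals of $(0,1)$, of lengths $\nu^\Lambda(x)/\nu^\Lambda(\cA)$. Call a word \emph{cut} if its interval contains a jump of $Q^{\tau^+}_{\Lambda,w}$ or of $Q^{\tau^-}_{\Lambda,w}$. There are at most $2|S|$ cut words, and each forms a group by itself. The other words are grouped according to the pair of values of the two functions on their intervals. Both functions are monotone, so each group consists of consecutive words and spans an open interval.

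In the real version we select the group containing $W_\Lambda$. In the ideal version we select the group whose interval contains $U_w$. We set $I_w$ to be the interval of the selected group. If this group is a cut word, the procedure \emph{aborts}: the unvisited sites get the interval $(0,1)$, and all sites of $\Lambda$ are pending. Otherwise, we replace $\cA$ by the group, extend $\tau^\pm$ to $w$ by its pair of values, and continue. If all sites are visited without aborting, we resolve each $w\in\Lambda$ having $\tau^+_w=\tau^-_w$ with this value, and leave the others pending.

In both versions, each group is selected with conditional probability equal to the length of its interval, and different cells are independent given $A$. In the ideal version, the selection at $w$ reveals only that $U_w\in I_w$, and $\tau^\pm$ agrees with $\sigma^{\pm,\Lambda}$ wherever it is defined. Thus (S1)--(S3) hold.

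\smallskip
\emph{Aborting is unlikely.} Condition on $A$. Below, $o(1)$ refers to $\lambda\to\infty$ and is uniform over usable cells. The sites of bounded convex sets whose inradii tend to infinity form a F{\o}lner sequence. Also, $\mu$ is ergodic under translations, being a factor of $(A,U)$. By the Shannon--McMillan theorem for F{\o}lner sequences~\cite{Ki}, $X_\Lambda$ therefore lies with probability $1-o(1)$ in a set of at most $e^{(h+o(1))|\Lambda|}$ configurations. By Lemma~\ref{lem:mono} and~\eqref{eq:disagree}, the expected number of sites of $\Lambda$ at which $\sigma^{+,\Lambda}$ and $\sigma^{-,\Lambda}$ differ is $o(|\Lambda|)$, and at the other sites both equal $X$. Hence the restriction of the pair $(\sigma^{+,\Lambda},\sigma^{-,\Lambda})$ to $\Lambda$ lies with probability $1-o(1)$ in a set $\cT$ with $|\cT|\le e^{(h+\alpha)|\Lambda|}$.

Consider a sequence of selections which has not aborted. Its probability is $\nu^\Lambda(\cA)$, where $\cA$ is the resulting set of words. The sequence is determined by the values of $\tau^\pm$ on the visited sites, so at most $|\Lambda||\cT|$ non-empty such sequences are compatible with a pair in $\cT$. In the ideal version, the probability of arriving at some site with
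\begin{equation}\label{eq:small}
\nu^\Lambda(\cA)<e^{-(h+2\alpha)|\Lambda|}
\end{equation}
is therefore at most $o(1)+|\Lambda|e^{-\alpha|\Lambda|}=o(1)$. This event depends only on the selections, so it has the same probability in the real version.

In the real version, the law of large numbers gives $\nu^\Lambda(W_\Lambda)\le e^{-(h+3\alpha)|\Lambda|}$ with probability $1-o(1)$. At a site where~\eqref{eq:small} does not hold, the conditional probability that $W_\Lambda$ satisfies this bound and is cut is at most $2|S|e^{-\alpha|\Lambda|}$. Summing over the sites, we see that the procedure aborts with probability $o(1)$.

\smallskip
\emph{The defect.} Choose $\lambda$ so that both the probability of aborting and $\theta(\lambda)$ are at most $\delta/3$. As $\zeta\to0$, the set $\{v:A_v=1\}$, scaled by $\zeta^{1/d}$, converges to a Poisson process. The gap between the distances from a given site $v$ to the nearest and second nearest points of this set thus tends to infinity in probability. When the gap exceeds $2\lambda$, the closed Euclidean ball of radius $\lambda$ around $v$ lies in one cell. We may therefore choose $\zeta$ small, and then $\lambda'$ and $s$ large, so that this ball lies in a usable cell with probability at least $1-\delta/3$.

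On this event, the cell contains $\VV_{v,\lambda}$. By Lemma~\ref{lem:mono} and~\eqref{eq:disagree}, the conditional probability that $v$ is pending is then at most $\delta/3+\theta(\lambda)\le2\delta/3$. The defect is thus at most $\delta$, as required.
\end{proof}

\end{document}
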